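\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\rest}{\upharpoonright}
\newcommand{\eps}{\varepsilon}

\title{Countable compactness is not $l$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tychonoff spaces $X$ and $Y$ are {\em $l$-equivalent} if the function spaces $C_p(X)$ and $C_p(Y)$ are linearly
homeomorphic. Both compactness and pseudocompactness are preserved by $l$-equivalence. We settle the corresponding
problem for countable compactness by constructing, in ZFC, two separable, locally compact, $l$-equivalent spaces of which
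exactly one is countably compact. Even their free locally convex spaces are isomorphic, so Huang's recent theorem
that countable compactness is $A$-invariant does not extend from free abelian groups to free locally convex spaces.

More precisely, we show that a {\em totally} countably compact space may be $l$-equivalent to a space $Y$ of either of the following kinds.

\begin{enumerate}
\item $Y^m$ is countably compact but $Y^{m+1}$ is not, where $m<\omega$ is given in advance.

\smallskip

\item $Y$ is not even selectively pseudocompact.
\end{enumerate}

For $m \ge 1$, the proof of (1) adapts the assignment of weak P-points that Juh\'asz, Shelah, Soukup and Szentmikl\'ossy used to build strongly
anti-Urysohn spaces.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are Tychonoff. We write $C_p(X)$ for the set $C(X)$ of continuous real functions on $X$
with the topology of pointwise convergence. Two spaces $X$ and $Y$ are {\em $l$-equivalent} if $C_p(X)$ and $C_p(Y)$ are
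linearly homeomorphic. They are {\em $L$-equivalent}, respectively {\em $A$-equivalent}, if their free locally convex spaces,
respectively their free abelian topological groups, are topologically isomorphic. It is well known that
$$A\text{-equivalent} \ \Rightarrow\ L\text{-equivalent} \ \Rightarrow\ l\text{-equivalent}.$$

Arhangel'skii proved in \cite{A1} that compactness and pseudocompactness are preserved by $l$-equivalence.
Uspenskii \cite{U} showed that a uniform homeomorphism of the function spaces suffices for this, while by
Gul'ko and Khmyleva \cite{GK} an arbitrary homeomorphism does not. The Lindel\"of property is $l$-invariant as well,
by a theorem of Velichko \cite{Ve}.

These results leave out the best known property between compactness and pseudocompactness. The following
question belongs to Arhangel'skii's program of determining the $l$-invariant properties, see \cite{A2} and \cite{T}.
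As far as we know, it has remained open.

\begin{quote}
{\em If $X$ is countably compact and $Y$ is $l$-equivalent to $X$, must $Y$ be countably compact?}
\end{quote}

The answer is affirmative if $Y$ is normal, because normal pseudocompact spaces are countably compact.
The closest earlier result is due to Huang \cite{H}, who recently proved that the answer is also affirmative if
$X$ and $Y$ are $A$-equivalent.

We show that the general answer is negative, in ZFC and already for $L$-equivalence. Our space $X$ is
{\em totally countably compact}, i.e. every sequence in it has a subsequence that lies in a compact set.
Hence $X^\omega$ is countably compact, and so is the product of $X$ with any countably compact space, see \cite{V}.
In contrast, the countable compactness of the powers of $Y$ can be made to stop at any prescribed finite exponent
(Theorem \ref{tm:main}). In a second example $Y$ fails to be selectively pseudocompact (Theorem \ref{tm:sel}), although by
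\cite{A1} it has to be pseudocompact.

Our construction bears some resemblance to that of strongly anti-Urysohn spaces in \cite{JSSS}. There each new point is assigned
a filter on a countable set. This filter is the intersection of two ultrafilters, so the point is approached from two directions.
Moreover, each requirement of the construction receives weak P-points of its own, and this keeps any countably many of the
filters apart. In our Section 2 a point is assigned a filter that is the intersection of very many ultrafilters.
It is then the limit of {\em averages} over large finite sets, although no choice of one element from each of these sets
accumulates to it. A P-set property keeps the other accumulation points away from it. In Section 3 we decide which of these
points to keep by giving each requirement its own weak P-point, following \cite{JSSS}. Kunen's theorem on weak P-points is needed only for the
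cases $m \ge 1$ of Theorem \ref{tm:main}; for $m=0$ the elementary P-set properties suffice.

Three further ingredients come from elsewhere. Splitting a function space by means of a linear extension operator is a standard
tool of $C_p$-theory, see \cite{T}. The fact that averages converge along a density filter while points do not is familiar
from the study of the Josefson--Nissenzweig property, see \cite{MS}. Finally, the use of types of ultrafilters to control
finite powers is due to Frol\'{\i}k \cite{F}.

\section{Equivalent spaces from a filter assignment}

In this section we describe a general way of producing pairs of $L$-equivalent spaces, one of which is totally countably compact.
We need a few pieces of terminology.

A space is {\em $\omega$-bounded} if each of its countable subsets has compact closure. Let us call a family
$\mathcal F \subs C(X)$ {\em tame} if it is equicontinuous and pointwise bounded. Singletons are tame, and
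restrictions, sums and differences of tame families are tame. If $\mathcal F \ne \emptyset$ is tame then
$x \mapsto \sup\{|f(x)| : f \in \mathcal F\}$ is a continuous real function.

The free locally convex space $L(X)$ consists of the finite formal linear combinations of points of $X$.
By \cite{R}, its topology is that of uniform convergence on the tame subsets of $C(X)$. This gives the following criterion.

\begin{proposition}\label{pr:L}
Let $\Phi : C(X) \to C(Y)$ be a linear bijection. Assume that
\begin{enumerate}[(i)]
\item for each $y \in Y$ the functional $f \mapsto \Phi f(y)$ is a finite linear combination of point evaluations,

\smallskip

\item $\Phi$ maps tame families to tame families,
\end{enumerate}
and that $\Phi^{-1}$ has the analogous two properties. Then $X$ and $Y$ are both $l$-equivalent and $L$-equivalent.
\end{proposition}

\begin{proof}
By (i), $\Phi$ and $\Phi^{-1}$ are pointwise continuous, and their adjoints are mutually inverse linear maps between
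$L(Y)$ and $L(X)$. By (ii), these adjoints are continuous.
\end{proof}

For the rest of this section we fix a topological sum $W = \bigoplus_{n<\omega} W_n$ of non-empty, compact,
zero-dimensional spaces. Then $\beta W$ is the Stone space of the algebra of clopen subsets of $W$.
We put $W^* = \beta W \setm W$, and a bar over a subset of $\beta W$ denotes its closure in $\beta W$.
The sets $\overline V \cap W^*$, where $V \subs W$ is clopen and not compact, are non-empty and form a base of $W^*$.

We now put $n+1$ new points above every point of $W_n$. So let
$$S_n = W_n \times \{0,\dots,n\}, \qquad S = \bigoplus_{n<\omega} S_n, \qquad D = W \oplus S.$$
For $w \in W_n$ we call $F_w = \{w\} \times \{0,\dots,n\}$ the {\em fiber} of $w$. The continuous map $\pi : D \to W$
sends $w$ and all points of $F_w$ to $w$.

\begin{definition}\label{df:thin}
For $N \subs S$ and $n < \omega$ let
$$d_n(N) = \max_{w \in W_n} \frac{|N \cap F_w|}{n+1}.$$
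We say that $N$ is {\em thin} if it is clopen in $S$ and $\lim_n d_n(N) = 0$.
\end{definition}

The thin sets form an ideal of clopen subsets of $S$, and every compact open subset of $S$ is thin.

\begin{lemma}\label{lm:thin}
\begin{enumerate}[(i)]
\item If $A \subs S$ meets each $S_n$ in at most one point then $A$ is included in a thin set.

\smallskip

\item If $\{N_j : j < \omega\}$ are thin then there is a thin $N$ such that $N_j \setm N$ is compact for all $j<\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N$ be the union of those sets $W_n \times \{i\}$ that meet $A$. Then $N$ is clopen and $d_n(N) \le 1/(n+1)$.

(ii) Choose $k_0 < k_1 < \dots$ such that $d_n(N_0 \cup \dots \cup N_j) \le 2^{-j}$ whenever $n \ge k_j$. Define $N$ by
$$N \cap S_n = (N_0 \cup \dots \cup N_j) \cap S_n \quad \text{for } k_j \le n < k_{j+1},$$
and $N \cap S_n = \emptyset$ for $n < k_0$. Then $N$ is thin, and $N_j \setm N$ is a closed subset of the compact set
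$\bigcup_{n<k_j} S_n$.
\end{proof}

\begin{definition}\label{df:B}
For a clopen set $C \subs D$ we put
$$N(C) = C \,\triangle\, \pi^{-1}[C \cap W] \subs S.$$
We let $\mathcal B$ be the family of those clopen $C \subs D$ for which $N(C)$ is thin.
\end{definition}

Since $N(D \setm C) = N(C)$ and $N(C \cup C') \subs N(C) \cup N(C')$, the family $\mathcal B$ is an algebra of sets.
It contains the thin sets, the compact open subsets of $D$, and the sets $\pi^{-1}[V]$ with $V$ clopen in $W$.

Let $K$ be the Stone space of $\mathcal B$, and let $[C]$ be the clopen subset of $K$ that corresponds to $C \in \mathcal B$.
As $\mathcal B$ contains all compact open subsets of $D$, we may regard $D$ as a dense open subspace of $K$. Then
$[C] \cap D = C$, and $[C] = C$ if $C$ is compact. We put
$$\Omega = \bigcup \{[N] : N \text{ is thin}\}.$$
This is an open subset of $K$ that includes $S$.

The map $C \mapsto C \cap W$ is a homomorphism of $\mathcal B$ onto the clopen algebra of $W$, and its kernel is the ideal of thin
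sets. So Stone duality identifies the closed set $K \setm \Omega$ with $\beta W$, in such a way that the points of $W$ are fixed
and $[C] \cap \beta W = \overline{C \cap W}$. Thus we have a partition
$$K = \Omega \cup W \cup W^*.$$

In the language of \cite{JSSS}, we have assigned to each $x \in W^*$ a filter $\varphi(x)$ on $S$, namely the trace of its
neighborhood filter. It is generated by the sets
$$(S \cap \pi^{-1}[V]) \setm N,$$
where $N$ is thin, $V$ is clopen in $W$, and $x \in \overline V$. These sets are non-empty because such a $V$ meets infinitely
many $W_n$. Consequently, $S$ is dense in $\Omega \cup W^*$.

We next define the two spaces to be compared. Fix a point $x_0 \in S$.

\begin{definition}\label{df:XY}
For $R \subs W^*$ we consider the subspaces
$$Z_R = \Omega \cup R \qquad \text{and} \qquad Y_R = Z_R \cup W$$
of $K$. The space $X_R$ is obtained from the topological sum of $Z_R$ and the one-point compactification of $W$ by
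identifying the point at infinity with $x_0$.
\end{definition}

So $X_R$ and $Y_R$ are zero-dimensional spaces with the same underlying set. In both of them $Z_R$ is a closed subspace and
$W$ is an open subspace. They differ only in how $W$ is attached to $Z_R$.

\begin{lemma}\label{lm:tcc}
If $R$ is $\omega$-bounded then so is $Z_R \setm S$, and the spaces $Z_R$ and $X_R$ are totally countably compact.
\end{lemma}

\begin{proof}
Take points $x_j \in \Omega \setm S$ for $j<\omega$ and thin sets $N_j$ with $x_j \in [N_j]$. Let $N$ be given by
Lemma \ref{lm:thin}(ii). Then $[N_j] \subs [N] \cup S$, so all the $x_j$ belong to the compact set $[N] \setm S$.
Hence $\Omega \setm S$ is $\omega$-bounded, and so is $Z_R \setm S = (\Omega \setm S) \cup R$.

A sequence in $S$ has a subsequence that either stays in a single $S_n$ or has at most one term in each $S_n$.
By Lemma \ref{lm:thin}(i), in both cases this subsequence lies in a compact subset of $\Omega$.
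Thus $Z_R$ is totally countably compact. The same holds for $X_R$, which is the union of $Z_R$ and the compact set $W \cup \{x_0\}$.
\end{proof}

For any real function $f$ whose domain includes $S$ and for $w \in W$ we write
$$\widehat f(w) = \frac{1}{|F_w|} \sum_{s \in F_w} f(s).$$
If $f$ is defined on $Z_R$ then $ef$ denotes the function on $Y_R$ that equals $f$ on $Z_R$ and $\widehat f$ on $W$.
The filters $\varphi(x)$ were chosen to make the following lemma true.

\begin{lemma}\label{lm:ext}
If $R$ is $\omega$-bounded and $\mathcal F \subs C(Z_R)$ is tame then $\{ef : f \in \mathcal F\}$ is a tame subset of $C(Y_R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:tcc} every continuous real function on $Z_R$ is bounded. Hence there is $M$ such that $|f| \le M$,
and so $|ef| \le M$, for all $f \in \mathcal F$.

The functions $ef$ are equicontinuous at the points of the open set $\Omega$, since $ef = f$ there.
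They are also equicontinuous on each open set $W_n$, where $ef$ is the average of the $n+1$ functions $w \mapsto f(w,i)$.

It remains to consider a point $x \in R$. Given $\eps > 0$, choose $C \in \mathcal B$ with $x \in [C]$ such that
$$|f(z) - f(x)| \le \eps \quad \text{for all } z \in [C] \cap Z_R \text{ and } f \in \mathcal F.$$
Let $w \in C \cap W_n$. Then $F_w \subs \pi^{-1}[C \cap W]$, hence $F_w \setm C \subs N(C)$. Summing separately over
$F_w \cap C$ and $F_w \setm C$ we obtain
$$|\widehat f(w) - f(x)| \le \eps + 2M \cdot d_n(N(C)).$$
As $N(C)$ is thin, there is $k$ such that the right-hand side is at most $2\eps$ for all $n \ge k$.
Then $(Y_R \cap [C]) \setm \bigcup_{n<k} W_n$ is a neighborhood of $x$ in $Y_R$ on which
$|ef - ef(x)| \le 2\eps$ for every $f \in \mathcal F$.
\end{proof}

\begin{lemma}\label{lm:van}
Assume that $R$ is dense in $W^*$ and that $g \in C(Y_R)$ vanishes on $Z_R$. Then for every $\eps>0$ we have
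$|g| \le \eps$ on all but finitely many $W_n$.
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $n$ there is a non-empty clopen $V_n \subs W_n$ on which $|g| > \eps$.
The union $V$ of these sets is clopen in $W$ and not compact, so there is a point $x \in R \cap \overline V$.
Then $|g(x)| \ge \eps$, although $x \in Z_R$.
\end{proof}

Putting these lemmas together, we arrive at the result on which all our examples rest.

\begin{theorem}\label{tm:eq}
If $R$ is a dense and $\omega$-bounded subspace of $W^*$ then $Y_R$ is $L$-equivalent, and hence $l$-equivalent,
to the totally countably compact space $X_R$.
\end{theorem}

\begin{proof}
For real functions $f$ and $g$ on the set $Z_R \cup W$ we define $\Phi f$ and $\Psi g$ as follows.
On $Z_R$ we let $\Phi f = f$ and $\Psi g = g$, while for $w \in W$ we put
$$\Phi f(w) = f(w) - f(x_0) + \widehat f(w), \qquad \Psi g(w) = g(w) + g(x_0) - \widehat g(w).$$
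Since $x_0$ and all the fibers lie in $Z_R$, the linear maps $\Phi$ and $\Psi$ are inverse to each other.
Both satisfy condition (i) of Proposition \ref{pr:L}. So it suffices to show that $\Phi$ maps tame subsets of $C(X_R)$
to tame subsets of $C(Y_R)$ and that $\Psi$ does the converse. Applied to singletons, this also shows that $\Phi$ maps
$C(X_R)$ onto $C(Y_R)$.

Let $\mathcal F \subs C(X_R)$ be tame. For $f \in \mathcal F$ we have
$$\Phi f = e(f \rest Z_R) + f_0,$$
where $f_0$ equals $f - f(x_0)$ on $W$ and vanishes on $Z_R$. The first summands form a tame family on $Y_R$ by Lemma \ref{lm:ext}.
The functions $f_0$ are pointwise bounded and equicontinuous at the points of $W$.
Since $\mathcal F$ is equicontinuous at $x_0$ in $X_R$, for every $\eps>0$ there is a compact $H \subs W$ such that $|f_0| \le \eps$
outside $H$ for all $f \in \mathcal F$. As $Y_R \setm H$ is an open set that includes $Z_R$, the functions $f_0$ are
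equicontinuous in $Y_R$ at the points of $Z_R$ as well. Hence $\Phi[\mathcal F]$ is tame.

Now let $\mathcal G \subs C(Y_R)$ be tame and non-empty. By Lemma \ref{lm:ext} the functions
$$g_0 = g - e(g \rest Z_R), \qquad g \in \mathcal G,$$
form a tame family on $Y_R$, and they all vanish on $Z_R$. Lemma \ref{lm:van} therefore applies to the continuous function
$\sup_{g \in \mathcal G} |g_0|$. So for every $\eps>0$ there is a compact $H \subs W$ such that $|g_0| \le \eps$ outside $H$ for all
$g \in \mathcal G$. On $W \cup \{x_0\}$ we have $\Psi g = g(x_0) + g_0$, hence $\Psi[\mathcal G]$ is tame on this closed subspace of $X_R$.
It is also tame on the closed subspace $Z_R$, where $\Psi g = g$. These two subspaces cover $X_R$, so $\Psi[\mathcal G]$ is tame.
\end{proof}

\section{The counterexamples in ZFC}

To apply Theorem \ref{tm:eq} we need dense $\omega$-bounded sets $R \subs W^*$ that omit the accumulation points of certain sequences.
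The first source of such sets is the well-known fact that $\overline A \cap W^*$ is a P-set in $W^*$ for every $A \subs W$.
We include the short proof of what we need.

\begin{lemma}\label{lm:P}
For every $A \subs W$ the space $W^* \setm \overline A$ is $\omega$-bounded.
\end{lemma}

\begin{proof}
Given $x_j \in W^* \setm \overline A$ for $j<\omega$, choose clopen sets $V_j \subs W \setm A$ with $x_j \in \overline{V_j}$, and put
$$V = \bigcup_{j<\omega} \Big(V_j \setm \bigcup_{n<j} W_n\Big).$$
Only finitely many terms of this union meet any given $W_n$, so $V$ is clopen in $W$. It misses $A$, hence
$\overline V \cap \overline A = \emptyset$. Since each $V_j \setm V$ is compact, all the $x_j$ belong to the compact set
$\overline V \cap W^*$.
\end{proof}

The second source is provided by weak P-points, the points of $\omega^*$ that are not accumulation points of any countable subset
of $\omega^*$. We use Kunen's theorem \cite{K} in the form in which it is applied in \cite{JSSS}.

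\begin{theorem}\label{tm:Ku}
There are $2^{\mathfrak c}$ weak P-points in $\omega^*$. Every countable set $C$ of weak P-points is
{\em disjointly representable}, i.e. there are pairwise disjoint sets $A_u \in u$ for $u \in C$.
\end{theorem}

For a one-to-one $h : \omega \to \omega$ and $u \in \omega^*$ we write $h(u)$ for the $u$-limit of $h$ in $\beta\omega$.
The map $u \mapsto h(u)$ is a homeomorphism of $\omega^*$ onto a clopen subset of $\omega^*$. Hence $h(u)$ is a weak P-point iff
$u$ is. Moreover, $h(u)$ has the same {\em type} as $u$, i.e. it is the image of $u$ under a permutation of $\omega$.
Each type contains at most $\mathfrak c$ ultrafilters.

Here is our main theorem. As usual, $Y^0$ is a singleton.

\begin{theorem}\label{tm:main}
For every $m<\omega$ there are separable, zero-dimensional, $L$-equivalent spaces $X$ and $Y$ such that
\begin{enumerate}[(i)]
\item $X$ is totally countably compact,

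\smallskip

\item $Y^m$ is countably compact but $Y^{m+1}$ is not.
\end{enumerate}
For $m = 0$ both spaces are locally compact.
\end{theorem}

\begin{proof}
We take $W_n = \{n\} \times (\omega+1)$, so $W$ is a sum of convergent sequences. Let $E = \omega \times \{\omega\}$ be the set of
their limit points. Every subset of $E$ is the trace of a clopen subset of $W$. So we may identify $E$ with $\omega$
and $\overline E$ with $\beta\omega$, and then $\omega^* = \overline E \cap W^*$.

If $V \subs W \setm E$ meets each $W_n$ in at most one point then $V$ is clopen in $W$, hence
\begin{equation}\label{eq:V}
\overline V \subs W \cup (W^* \setm \overline E).
\end{equation}
Every non-compact clopen subset of $W$ includes an infinite set $V$ of this kind. Therefore $W^* \setm \overline E$ is dense in $W^*$.

Let $\{\langle h^\alpha_i : i<m \rangle : \alpha < \mathfrak c\}$ list, possibly with repetitions, all $m$-tuples of one-to-one
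functions from $\omega$ to $\omega$. By Theorem \ref{tm:Ku} we may assign to each $\alpha<\mathfrak c$ a weak P-point $u_\alpha$
in such a way that different indices receive points of different types. Then
$$\mathcal U = \{h^\alpha_i(u_\alpha) : \alpha<\mathfrak c,\ i<m\}$$
is a set of weak P-points, and
\begin{equation}\label{eq:type}
\mathcal U \text{ has at most $m$ members of any given type.}
\end{equation}
The set
$$Q = \bigcup \{\overline C : C \subs \mathcal U \text{ is countable}\} \subs \omega^*$$
is clearly $\omega$-bounded. By Lemma \ref{lm:P}, so is the dense subset
$$R = (W^* \setm \overline E) \cup Q$$
of $W^*$. We put $X = X_R$ and $Y = Y_R$. By Theorem \ref{tm:eq} these spaces are $L$-equivalent and (i) holds.
The countable set $D$ is dense in both. If $m=0$ then $Q = \emptyset$, so $Y = K \setm \omega^*$ is open in $K$. In this case
$Y$, its closed subspace $Z_R$, and hence also $X$ are locally compact.

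\smallskip

We next show that $Y^m$ is countably compact. Every sequence in $Y$ has a subsequence that either lies in a compact subset of $Y$
or is a one-to-one sequence in $E$. For sequences in $Z_R$ this follows from Lemma \ref{lm:tcc}. A sequence in $W$ has a
subsequence that stays in one $W_n$, or is one-to-one in $E$, or lies in $W \setm E$ and has at most one term in each $W_n$.
In the last case \eqref{eq:V} applies.

So, given a sequence in $Y^m$, we may pass to a subsequence each of whose coordinates is of one of these two kinds. There is
$\alpha < \mathfrak c$ such that all the coordinates of the second kind occur among the functions $h^\alpha_i$.
These coordinates have $u_\alpha$-limits in $\mathcal U \subs Y$, and the other coordinates have $u_\alpha$-limits in $Y$ by compactness.
Hence our sequence has an accumulation point in $Y^m$.

\smallskip

Finally, we show that $Y^{m+1}$ is not countably compact. Fix one-to-one functions $g_0,\dots,g_m$ from $\omega$ to $\omega = E$
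with pairwise disjoint ranges. Assume that the sequence of the points $\langle g_0(j),\dots,g_m(j)\rangle$, $j<\omega$, has an accumulation
point in $Y^{m+1}$. This is its $p$-limit for some $p \in \omega^*$, so $g_i(p) \in Y \cap \omega^* = Q$ for all $i \le m$.
Choose a countable $C \subs \mathcal U$ whose closure contains all the points $g_i(p)$, and put
$$C_i = \{u \in \omega^* : g_i(u) \in C\}.$$
Since $g_i$ maps $\omega^*$ homeomorphically onto a clopen set, $C_i$ is a countable set of weak P-points with $p \in \overline{C_i}$.

By Theorem \ref{tm:Ku} there are pairwise disjoint sets $A_u \in u$ for $u \in \bigcup_{i \le m} C_i$.
The set $B_i = \bigcup\{A_u : u \in C_i\}$ belongs to every member of $C_i$, and hence to $p$.
Consequently, $\bigcap_{i \le m} B_i \ne \emptyset$. As the sets $A_u$ are disjoint, this means that some $u$ belongs to all the $C_i$.
But then $g_0(u),\dots,g_m(u)$ are $m+1$ distinct members of $\mathcal U$ of the same type, contradicting \eqref{eq:type}.
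\end{proof}

For $m=0$ the last two steps reduce to the remark that $E$ is an infinite closed discrete subset of $Y$.
This case answers the question stated in the introduction.

\begin{corollary}
Countable compactness is preserved neither by $l$-equi\-va\-lence nor by $L$-equivalence, not even within the class of
separable, locally compact, zero-dimensional spaces.
\end{corollary}

Linear homeomorphisms are uniformly continuous, so Uspenskii's theorem does not extend to countable compactness either.
The case $m=1$ shows that, even among countably compact spaces, $l$-equivalence does not preserve the countable compactness of the square.

Under an additional assumption, which follows for instance from CH, part (i) of Theorem \ref{tm:main} can be strengthened.

\begin{corollary}\label{co:p}
If there is a selective ultrafilter on $\omega$ then all powers of the spaces $X$ constructed in Theorem \ref{tm:main} are countably compact.
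\end{corollary}

\begin{proof}
Let $p$ be selective. Any sequence in $X$, restricted to a suitable member of $p$, lies in $W \cup \{x_0\}$, or in $Z_R \setm S$,
or in a single $S_n$, or else it lies in $S$ and has at most one term in each $S_n$. By Lemmas \ref{lm:thin} and \ref{lm:tcc}, in each case this
restriction is included in a compact subset of $X$. So every sequence in $X$ has a $p$-limit, and this property is productive.
\end{proof}

We do not know whether there is in ZFC a space with all its powers countably compact that is $l$-equivalent to a space that is not
countably compact. Our examples also leave open whether sequential compactness is $l$-invariant, since the spaces $X$ above
contain copies of $\beta\omega$.

\section{A second example from the measure algebra}

A space is {\em selectively pseudocompact} if for any non-empty open sets $U_n$, $n<\omega$, one can choose points $y_n \in U_n$
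such that the sequence $\langle y_n : n<\omega\rangle$ has an accumulation point. This property was introduced in \cite{GO},
under the name strong pseudocompactness. It implies pseudocompactness, and it holds whenever there is a dense set all of whose
sequences have accumulation points in the space. In particular, all the spaces $Y$ of the previous section have it, as witnessed by $D \setm E$.
A different choice of $W$ shows that this property can be lost as well.

\begin{theorem}\label{tm:sel}
There are zero-dimensional $L$-equivalent spaces $X$ and $Y$ such that $X$ is totally countably compact and $Y$ is not
selectively pseudocompact.
\end{theorem}

\begin{proof}
Let each $W_n$ be a copy of the Stone space of the Lebesgue measure algebra of $[0,1]$, and let $\mu$ denote the measure on its
clopen sets. Then every non-empty clopen set has positive measure. Moreover, for every $\eps>0$, any countable set
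$\{a_j : j<\omega\} \subs W_n$ is included in a clopen set of measure at most $\eps$. Indeed, each $a_j$ has a clopen neighborhood of
measure at most $\eps/2^{j+1}$, and we may take the supremum of these neighborhoods in the measure algebra.

We put
$$R = \bigcap \{W^* \setm \overline A : A \subs W \text{ is countable}\}.$$
By Lemma \ref{lm:P}, the closure of a countable subset of $R$ is included in each set $W^* \setm \overline A$.
Hence $R$ is $\omega$-bounded.

The density of $R$ follows by a familiar measure argument. Let $V \subs W$ be clopen and not compact, so that
$I = \{n : V \cap W_n \ne \emptyset\}$ is infinite. For each countable $A \subs W$ and $n \in I$ choose a clopen set $U^A_n \subs W_n$ with
$$A \cap W_n \subs U^A_n \qquad \text{and} \qquad \mu(U^A_n) \le \frac{\mu(V \cap W_n)}{n+1}.$$
Then $V^A = V \setm \bigcup_{n \in I} U^A_n$ is clopen in $W$ and misses $A$. The intersection of any $k$ sets of the form $V^A$ meets
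$W_n$ for all $n \in I$ with $n \ge k$, so it is not compact. Consequently, the compact sets $\overline{V^A} \cap W^*$ have a
common point, and this point belongs to $R \cap \overline V$.

By Theorem \ref{tm:eq}, the space $Y = Y_R$ is $L$-equivalent to the totally countably compact space $X = X_R$.
The sets $W_n$ are open in $Y$. If $y_n \in W_n$ for $n<\omega$ and $A = \{y_n : n<\omega\}$, then all accumulation points of
this sequence in $K$ belong to $\overline A \cap W^*$, which is disjoint from $Y$. Hence $Y$ is not selectively pseudocompact.
\end{proof}

\begin{corollary}
No property that follows from total countable compactness and implies selective pseudocompactness is preserved by $l$-equivalence.
\end{corollary}

\end{document}
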